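# Feigenbaum Universality and Cascade of Bifurcations Type Trajectories in Fractional Logistic Maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a period doubling renormalization for maps with power law memory and apply it to the fractional and fractional difference Logistic Maps. For all orders $\alpha$ in an interval around one, these maps have an infinite cascade of period doublings governed by the regular Feigenbaum constants. For these orders this proves a conjecture of Edelman, Helman, and Smidtaite. We also prove that cascade of bifurcations type trajectories exist. At the end of the cascade, under a sign condition on the initial data, all but countably many initial points in an interval produce them.

**A trajectory of a fractional map may look periodic for a long time, double its period, and then double it again, although no parameter changes. Such cascade of bifurcations type trajectories (CBTT) have so far been known from simulations, as has the appearance of Feigenbaum's number in fractional bifurcation diagrams. This article derives both phenomena for orders close to one. The memory fades when the map is viewed over longer and longer periods, so it cannot change the universal constants. The memory of the initial condition survives as a slowly decaying shift of the parameter, which carries a single trajectory through the bifurcation diagram.**

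## I. Introduction

CBTT were first observed in the fractional Standard Map [1]. Edelman [2] found them numerically in the Logistic $\alpha$-Family of Maps (L$\alpha$FM) and suggested that they are a general feature of fractional dynamics. For $1<\alpha<2$ he saw only inverse CBTT in this family.

Later work produced equations for the asymptotic cycles of any period [3] and stability conditions for periods one and two [4]. From computed bifurcation points, Edelman, Helman, and Smidtaite [5] conjectured that for $0<\alpha<1$ the fractional Feigenbaum constant exists and equals $\delta=4.669\ldots$. The conjecture is stated as open in [6], and the subject is reviewed in [7]. We know of no proof, for any non-integer order, of an infinite cascade or of the existence of CBTT.

For regular maps universality was proved in [8–10]. It was extended to strongly dissipative finite-dimensional maps in [11,12]. In those maps the influence of the past decays exponentially, so the results do not cover power law memory.

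Our transformation reconstructs the past through an inverse branch, an idea found in Feigenbaum's presentation functions [13] and in [12]. Slow sweeps of a regular map through its cascade were studied by Baesens [14]. The new steps are the estimate of the renormalized memory (Sec. IV B) and the derivation of a sweep from the memory itself (Sec. V A). Section II states the results, and Sec. III collects the known facts we need about $\alpha=1$.

## II. Fractional Logistic Map

### A. Equation with infinite memory

The Caputo L$\alpha$FM is

$$x_{n+1}=x_0+p_0(n+1)-\sum_{k=0}^{n}U(n+1-k)\,[x_k-Kx_k(1-x_k)],\tag{1}$$

where $U(n)=n^{\alpha-1}/\Gamma(\alpha)$, and $p_0=0$ if $\alpha\le1$. The kernel $U(n)=\Gamma(n+\alpha-1)/[\Gamma(\alpha)\Gamma(n)]$ gives the fractional difference map (for $\alpha>1$, up to the convention for the first step). All results hold for both kernels. Throughout, $|\alpha-1|\le0.01$ and

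$$\omega=1+\alpha,\qquad \nu=1.96,\qquad q=2.9 .$$

Let $\hat U(z)=\sum_{n\ge0}U(n+1)z^n$ and $1/\hat U(z)=\sum_j c_jz^j$. Then $\sum_j c_j=0$. Set $x_t=x_0$ for $t<0$. Convolving Eq. (1) with $c_j$ gives

$$x_{n+1}=F^K(x^{(n)})+\varphi_n,\qquad x^{(n)}=(x_n,x_{n-1},\dots),\tag{2}$$

where

$$F^K(x^{(n)})=\frac{Kx_n(1-x_n)-(1+c_1)x_n}{c_0}+\sum_{j\ge1}a_jx_{n-j},$$

$$a_j=-\frac{c_{j+1}}{c_0},\qquad \varphi_n=\frac{p_0}{c_0}\sum_{j=0}^nc_j(n+1-j).$$

Put $a=-1/[c_0\Gamma(-\alpha)]$. The Appendix shows that, as $\alpha\to1$, we have $c_0\to1$, $c_1\to-1$, and

$$\varepsilon_\alpha=|a|+\sup_{j\ge1}j^q|a_j-aj^{-\omega}|\to0 .\tag{3}$$

For $\alpha>1$ it also gives

$$|\varphi_n|\le C|p_0|,\qquad \varphi_{n+1}-\varphi_n=O(n^{-\alpha}),\qquad n^{\alpha-1}\varphi_n\to\frac{p_0}{c_0\Gamma(2-\alpha)} .\tag{4}$$

A *solution of $F$* is a two-sided sequence with $x_{t+1}=F(x^{(t)})$, and a *cycle* is a periodic solution. Every limit of shifts of a bounded trajectory of Eq. (1) is a solution of $F^K$. A discrete Fourier transform shows that the cycles of $F^K$ are the asymptotic cycles of [3,5].

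### B. Results

Let $\lambda=-0.3995\ldots$ be Feigenbaum's spatial scaling factor. There is an $\alpha_*>0$ for which the two theorems below hold.

**Theorem 1.** *Let $|\alpha-1|<\alpha_*$. The fixed point $(K-1)/K$ starts an infinite cascade $K_1<K_2<\dots$, in which a $2^m$-cycle branches supercritically from the $2^{m-1}$-cycle at $K_m$. The limit $K_\infty$ satisfies*

$$K_\infty-K_m\sim C_1\delta^{-m},\quad C_1>0,\qquad\text{so that}\qquad \frac{K_m-K_{m-1}}{K_{m+1}-K_m}\to\delta .$$

*At $K=K_\infty$ there are $2^m$-cycles that converge uniformly to a solution $X$, and $X_{2^m}-X_0\sim C_2\lambda^m$ with $C_2\ne0$.*

The closure of the set of shifts of $X$ is the fractional Feigenbaum attractor. Let $\bar x$ be the mean value of $X$, and define

$$(\gamma,d)=\Big(\alpha,\ \frac{x_0-\bar x}{c_0\Gamma(1-\alpha)}\Big)\ \ \text{if }\alpha<1,\qquad(\gamma,d)=\Big(\alpha-1,\ \frac{p_0}{c_0\Gamma(2-\alpha)}\Big)\ \ \text{if }\alpha>1 .$$

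We say that a time $n$ lies on an *$\varepsilon$-plateau of period $T=2^k$* if, for some $t$ with $|t-n|\le T$,

$$|x_{t+iT}-x_t|<\varepsilon\,|x_{t+T/2}-x_t|\qquad\text{for all }1\le i\le1/\varepsilon .\tag{5}$$

The trajectory then repeats itself with an error much smaller than the splitting created by the last doubling. This is more than closeness to $X$: on $X$ itself, at $t=0$ and $i=1$, the ratio of the two distances tends to $|\lambda|$.

**Theorem 2.** *Let $0<|\alpha-1|<\alpha_*$ and $K=K_\infty$. If $\alpha>1$, fix a sufficiently small $p_0$ of either sign. For all but countably many $x_0\in(0.05,0.95)$ the trajectory converges to the fractional Feigenbaum attractor.*

*If, moreover, $d<0$, it is a CBTT with an infinite cascade. Namely, there is a $C$ such that, for every $\varepsilon>0$, the times $n$ that lie on an $\varepsilon$-plateau of a period*

$$1/\varepsilon\le T\le C\,n^{\gamma/\log_2\delta}\tag{6}$$

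*have density one.*

## III. Integer-Order Logistic Map

Let $K_F=3.5699\ldots$ be the end of the regular cascade. In the coordinate $x=\frac12+\frac14(K_F-2)y$, the Logistic Map at $K_F$ is $f_0(y)=1-1.401\ldots\,y^2$.

For a map $f$ with a critical point $c$ near $0$, put

$$\mathcal Tf=\Lambda^{-1}\circ f\circ f\circ\Lambda,\qquad \Lambda y=c+(f(f(c))-c)\,y .\tag{7}$$

Let $f_k=\mathcal T^kf_0$ and $\lambda_k=f_k(1)$. We write $\mathcal T_\lambda$ for the operator (7) with $\Lambda y=\lambda y$ frozen.

### A. The fixed point

The operator $\mathcal T$ has an even analytic fixed point $g$, with $g(1)=\lambda$ and $g'(1)=1/\lambda$. It is hyperbolic, with the single expanding eigenvalue $\delta$. The maps $f_k$ tend to $g$ exponentially, and the logistic family crosses the stable manifold transversally at $K_F$ [8,10].

Lanford's rigorous enclosure of $g=1-1.5276y^2+0.1048y^4+0.0267y^6-0.0035y^8+\dots$ gives $g(0.6)>|\lambda|$ and

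$$|g'|\le2\ \text{ on }[0,0.6],\qquad 1.7\le|g'|\le2.51\ \text{ on }[0.6,1].\tag{8}$$

Let $\sigma_k$ be the positive inverse branch of $f_k$. The three maps $\lambda_ky$, $f_k(\lambda_ky)$, and $\sigma_k(\lambda_ky)$ send $[-1,1]$ into itself. By (8) they are contractions for large $k$.

Let $\Omega_k$ be the complex $l_k$-neighborhood of $[-1,1]$, and let $V_k=[-1-l_k/2,1+l_k/2]$. We choose the widths $l_k$ small and eventually constant, so that the three maps send $\Omega_{k+1}$ compactly into $\Omega_k$ and $V_{k+1}$ into the interior of $V_k$. From now on we omit the indices of $\Omega$ and $V$.

On bounded holomorphic functions on $\Omega$, the operator $D\mathcal T_\lambda(g)$ is compact. Its eigenvalues of modulus at least one are $\delta$, $1/\lambda$, and $1$, and they are simple (cf. [11]). Indeed, the eigenvalue equation continues generalized eigenfunctions to Lanford's domain. Odd parts, which he excludes, transform by $\phi\mapsto\lambda^{-1}g'(g(\lambda y))\phi(\lambda y)$, with eigenvalues $\lambda^{-1},\lambda,\lambda^3,\dots$. The eigenvalues $1/\lambda$ and $1$ belong to affine changes of coordinate, which $\mathcal T$ removes.

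### B. The universal family

Let $\psi$ be the eigenvector of $\delta$. The family

$$g_\mu=\lim_{i\to\infty}\mathcal T_\lambda^i(g+\delta^{-i}\mu\psi),\qquad \mathcal T_\lambda g_\mu=g_{\delta\mu},$$

is, up to rescaling, the unstable manifold. It crosses the hybrid classes of the logistic cascade transversally [9,10].

With the proper sign of $\psi$, this has the following meaning for small $\mu<0$. At $\mu_k=\mu_0\delta^{-k}<0$, a $2^k$-cycle is born in a nondegenerate supercritical doubling. For $\mu_k<\mu<\mu_{k+1}$ there is one cycle in $V$ of each period $1,2,\dots,2^k$. These cycles are hyperbolic, the last one is attracting, and every orbit in $V$ converges to one of them.

### C. Orbits at the end of the cascade

The following properties are classical [15]. They hold uniformly in $k$, because they also hold for $g$.

The map $f_k$ sends $V$ into its interior, and $f_k^2(V)=[\lambda_k,1]$. This interval contains one fixed point $y_k^*$. The point is repelling and lies between the disjoint intervals $\lambda_kV$ and $f_k(\lambda_kV)$. Every other point of $[\lambda_k,1]$ eventually enters $[\lambda_k,-\lambda_k]$. Each one-sided neighborhood of $y_k^*$ contains an interval that some iterate maps onto $[\lambda_k,-\lambda_k]$.

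## IV. The Cascade of Bifurcations in the L$\alpha$FM

### A. Doubling transformation with memory

Let $\mathcal B$ be the space of bounded functions on $\Omega^{\mathbb N}$ that are continuous in the product topology, holomorphic in each variable, and have finite norm

$$\|F\|=\sup|F|+[F],\qquad [F]=\sup_{j\ge1}j^\nu\sup|\partial_jF| .$$

Here $\partial_j$ is the derivative in the variable $j$ steps back. Fix a small $\eta$. Let $F$ be $\eta$-close to $f_k$, and let the affine map $\Lambda$, of slope $\Lambda'$, be $\eta$-close to $\lambda_ky$. Constants $C$ in this section do not depend on $k$, $\eta$, or $\alpha$.

For $y\in\Omega^{\mathbb Z}$ define $x=Hy$ by

$$x_{2s}=\Lambda y_s,\qquad F(x^{(2s-1)})=x_{2s},\tag{9}$$

with the odd entries on the positive branch. The second equation reads $x_{2s-1}=\sigma_k\big(\Lambda y_s-(F-f_k)(x^{(2s-1)})\big)$, which is a contraction in the supremum norm. So $x$ is unique and depends holomorphically on $(y,F,\Lambda)$. Moreover, $x^{(2s)}$ depends only on $y^{(s)}$. We set

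$$(R_\Lambda F)(y^{(s)})=\Lambda^{-1}F(\hat x),\qquad \hat x=\big(F(x^{(2s)}),x_{2s},x_{2s-1},\dots\big).\tag{10}$$

A real sequence $y$ solves $R_\Lambda F$ exactly when $Hy$ solves $F$.

Let $\xi_i=\partial x_i/\partial y_0$. Then $\xi_0=\Lambda'$ and $\xi_{-1}=\Lambda'/\partial_0F$. Also $\xi_i=0$ for $i<-1$ and for even $i\ne0$. Write $M_t(z)=\sum_{j\ge1}\partial_jF(z)\,\xi_{t-j}$. Differentiation of (9) and (10) gives

$$\partial_0F(x^{(t)})\,\xi_t+M_t(x^{(t)})=0\qquad(t\ge1\text{ odd}),\tag{11}$$

$$\Lambda'\,\partial_s(R_\Lambda F)(y^{(s)})=\partial_0F(\hat x)\,M_{2s}(x^{(2s)})+M_{2s+1}(\hat x)\qquad(s\ge1).\tag{12}$$

The convolution of $j^{-\nu}$ with itself is $O(j^{-\nu})$. So (11) gives, by induction, $|\xi_i|\le C\eta\,i^{-\nu}$ for $i\ge1$. For large $k$, (8) shows that $H$ is $\frac12$-Lipschitz in the supremum norm and that

$$\sum_i|\xi_i|<0.65,\qquad \frac{1+|\partial_0F|}{|\Lambda'|}<8.9 .\tag{13}$$

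We round these numbers up to $0.7$ and $9$ to absorb terms $O(\eta)$. For the finitely many small $k$ the same estimates hold with other numbers, which affects only the constants $C$.

Equations (12) and (13) give

$$[R_\Lambda F]\le 6.3\cdot2^{-\nu}[F]\le2[F].\tag{14}$$

Thus $R$ is locally bounded, and hence holomorphic, with values in $\mathcal B$. The operator $\mathcal L=DR_\lambda(g)$ acts as $D\mathcal T_\lambda(g)$ on functions without memory, and it has norm at most $2$ on the quotient. Therefore $\delta$ is a simple eigenvalue of $\mathcal L$, and the rest of its spectrum lies in $|z|\le1/|\lambda|$.

### B. Decay of the memory

The bound (14) does not show that the memory decays. To improve it we use the fact that a distant event acts almost as a constant force. Such a force is amplified by about $\delta$ per doubling, rather than by $9$.

Let $F_0$ be $F^K$ in the coordinate $y$, and let $F_{k+1}=R_{\Lambda_k}F_k$. We claim that, as long as $F_k$ and $\Lambda_k$ stay $\eta$-close to $f_k$ and $\lambda_ky$,

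$$[F_k]\le C\varepsilon_\alpha\,0.9^k .\tag{15}$$

Suppose that for all $x\in\Omega^{\mathbb Z}$ and $t\ge1$

$$\big|\partial_tF(x^{(t)})-t^{-\omega}A(x^{(t)})B(x)\big|\le E\,t^{-q}.\tag{16}$$

Here $A\in\mathcal B$, and $B$ is a function on $\Omega^{\mathbb Z}$ with finite norm

$$\|B\|=\sup|B|+\sup_{t\ge1}t^{\nu-1}\sup\{|B(x)-B(x')|:\ x_i=x_i'\text{ for }i\le t\}.$$

By (3), $F_0$ satisfies (16) with $A=1$, $B=a$, and $E\le\varepsilon_\alpha$. We will show that $R_\Lambda F$ satisfies it with

$$A_+=DR_\Lambda(F)A,\qquad B_+(y)=2^{-\omega}b,\qquad b=\sum_i\xi_iB(S^ix),$$

where $x=Hy$ and $(S^ix)_t=x_{t+i}$.

*The function $B_+$.* If two sequences $y$ agree up to time $t$, their $x$ and $\xi$ agree up to time $2t$. In the sum for $b$, the arguments of $B$ with $i\le t$ then agree up to time $t$. The terms with $i>t$ total at most $C\eta\,t^{1-\nu}\sup|B|$. Hence

$$\|B_+\|\le0.7\cdot2^{-\omega}\|B\| .\tag{17}$$

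*The remainder.* Let $v$ be the derivative of $Hy$ with respect to $F$ in the direction $A$. Then $|v_t|\le C\|A\|$, and $v_t=0$ for even $t$. Put $N_t(z)=A(z)+\sum_{j\ge1}\partial_jF(z)\,v_{t-j}$. Equations (9) and (10) give

$$\partial_0F(x^{(t)})\,v_t+N_t(x^{(t)})=0\qquad(t\text{ odd}),\tag{18}$$

$$\Lambda'A_+(y^{(s)})=\partial_0F(\hat x)\,N_{2s}(x^{(2s)})+N_{2s+1}(\hat x).\tag{19}$$

Let $z$ coincide with $x^{(t)}$ except possibly in its first entry, and let $Z_t=\max_{1\le i<t}i^q|\xi_i-b\,v_i\,i^{-\omega}|$, with $Z_1=0$. Then

$$t^q\,|M_t(z)-b\,t^{-\omega}N_t(z)|\le(0.65+C\eta)E+C\eta Z_t+C\|A\|\|B\| .\tag{20}$$

To prove (20), split $M_t=\sum_{i=-1}^{t-1}\partial_{t-i}F(z)\,\xi_i$ at $i=t/2$.

For $i\le t/2$, apply (16) to $\partial_{t-i}F$. The remainders total at most

$$Et^{-q}\Big(|\xi_{-1}|+|\xi_0|+2^q\sum_{i\ge1}|\xi_i|\Big).$$

In the main terms, replace $(t-i)^{-\omega}$ by $t^{-\omega}$, restore the entry $x_t$ in the argument of $B$, and extend the sum to all $i$. The result is $b\,t^{-\omega}A(z)$.

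For $i>t/2$, replace $\xi_i$ by $b\,v_i\,i^{-\omega}$, at the cost $C\eta Z_tt^{-q}$. Then replace $i^{-\omega}$ by $t^{-\omega}$ and extend the sum to all $i<t$. The result is the rest of $b\,t^{-\omega}N_t(z)$.

Each of the five replacements not yet estimated costs at most $C\|A\|\|B\|t^{1-\omega-\nu}$. This follows from the definition of $\|B\|$ and from the bounds $\sum_{j\le t}j^{1-\nu}\le Ct^{2-\nu}$ and $\sum_{j\ge t/2}j^{-\nu}\le Ct^{1-\nu}$. Since $\omega+\nu-1\ge2.95>q$, this proves (20).

By (11) and (18), for odd $t$ and $z=x^{(t)}$ the left side of (20) equals $|\partial_0F|\,t^q|\xi_t-b\,v_tt^{-\omega}|$. Induction on $t$ gives $Z_t\le C(E+\|A\|\|B\|)$. Now insert (20) into (12), use (19), and replace $(2s+1)^{-\omega}$ by $(2s)^{-\omega}$. We obtain (16) for $R_\Lambda F$, with

$$E_+\le9\cdot0.7\cdot2^{-q}E+C\|A\|\|B\|\le0.85E+C\|A\|\|B\| .\tag{21}$$

*Iteration.* The spectral radius of $\mathcal L$ is $\delta<5$. In an equivalent norm, all operators near $\mathcal L$ therefore have norm below $5$, and $\|A_k\|\le C5^k$. Since $5\cdot0.7\cdot2^{-1.99}<0.89$, (17) gives $\|A_k\|\|B_k\|\le C\varepsilon_\alpha0.89^k$. Then (21) gives $E_k\le C\varepsilon_\alpha0.9^k$. Finally, $[F_k]\le E_k+\|A_k\|\|B_k\|$, which proves (15).

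### C. Bifurcation points

*The critical parameter.* Define $\Lambda_k$ by (7) from $F_k^\circ=F_k(\cdot,0,0,\dots)$. By (15),

$$F^\circ_{k+1}=\mathcal TF^\circ_k+O(\varepsilon_\alpha0.9^k).$$

Take a small box around $g$ adapted to the hyperbolic splitting. By transversality, some iterate of $\mathcal T$ stretches a short parameter interval around $K_F$ across this box. The same is true of $F_k^\circ$ for $\alpha$ near one.

Afterwards a sequence $F_k^\circ$ can leave the box only through its two unstable faces. The corresponding sets of $K$ are open, disjoint, and nonempty. So some parameter $K_\infty$ never leaves. For this parameter, hyperbolicity gives

$$\|F_k-g\|\le C\theta^k,\qquad\theta<1,\tag{22}$$

and the same bound holds for $\Lambda_k-\lambda y$.

When $\alpha=1$, only $K_F$ never leaves. Hence $K_\infty\to K_F$ as $\alpha\to1$, and, by (22), $\sup_k\|F_k-f_k\|\to0$. From now on $F_k$ and $\Lambda_k$ refer to $K_\infty$.

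*The scaling limit.* We have $DR_{\Lambda_k}(F_k)=\mathcal L+O(\theta^k)$, and $(\mathcal L/\delta)^n$ converges to a projection onto $\psi$. So a product of $n$ consecutive derivatives has norm at most $C\delta^n$, and

$$\delta^{-m}DR_{\Lambda_{m-1}}(F_{m-1})\cdots DR_{\Lambda_0}(F_0)\,\phi\to\ell(\phi)\,\psi$$

for a linear functional $\ell$. The convergence is uniform in $\alpha$.

Let $F_k^{K,u}$ be the $k$-th renormalization of $F^K+u$, where $u$ is a constant and the $\Lambda_k$ are kept fixed. Let $\ell_K$ and $\ell_u$ be the values of $\ell$ in the directions of $K$ and $u$.

At $\alpha=1$, transversality gives $\ell_K>0$. Affine conjugations grow only as $|\lambda|^{-m}$, so $\ell$ vanishes on them. The map $Kx(1-x)+u$ is affinely conjugate to $z^2+K/2-K^2/4-Ku$, whence $\ell_u=2K_F\ell_K/(K_F-1)$. By continuity, $\ell_K>0$ and $\ell_u>0$ for $\alpha$ near one.

Let $\delta^m(|K-K_\infty|+|u|)\le r$, with $r$ small. Summing the quadratic remainders of $R$ along the orbit gives, by induction,

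$$\|F_k^{K,u}-F_k\|\le C\delta^k(|K-K_\infty|+|u|),\qquad k\le m.\tag{23}$$

It also shows that this difference equals its linear approximation up to $O(\delta^{2(k-m)})$.

Put $\mu=\delta^m[\ell_K(K-K_\infty)+\ell_uu]$. For fixed $i$, both $F^{K,u}_{m-i}$ and $g_{\delta^{-i}\mu}$ equal $g+\delta^{-i}\mu\psi+O(\delta^{-2i})+o(1)$. The last $i$ steps tend to $R_\lambda^i$ and magnify the difference by at most $C\delta^i$. Letting $m\to\infty$ and then $i\to\infty$, we obtain, uniformly in $K$, $u$, and $\alpha$,

$$\|F_m^{K,u}-g_\mu\|\to0 .\tag{24}$$

This holds for complex parameters, so the derivatives converge too.

*Proof of Theorem 1.* Put $u=0$ and fix a large $k$. The cycles whose period divides $2^{k+1}$ solve a finite system of equations that commutes with the shift. For $g_\mu$, the $2^k$-cycles form a regular branch between nondegenerate pitchfork bifurcations at $\mu_k$ and $\mu_{k+1}$. This structure persists under small perturbations that commute with the shift.

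By (24), $F_m^{K,0}$ therefore has such a branch for all $m\ge m_1$, where $m_1$ does not depend on $\alpha$. The map $H_0\cdots H_{m-1}$ lifts it to a branch of $2^{m+k}$-cycles of $F^K$, born at

$$K_{m+k}=K_\infty+\delta^{-m-k}\big(\mu_0/\ell_K+o(1)\big).$$

Consecutive branches join, by local uniqueness of the pitchforks. The finitely many earlier doublings persist from $\alpha=1$ in the same way.

At $K_\infty$, the map $F_m$ has a constant solution near $y_m^*$, which lifts to a $2^m$-cycle $P^m$. The maps $H_k$ are $\frac12$-Lipschitz for large $k$, so $P^m$ converges uniformly to a solution $X$. Moreover,

$$\sup_t|(H_0\cdots H_{m-1}y)_t-X_t|\le C2^{-m}\qquad\text{for all }y\in V^{\mathbb Z}.\tag{25}$$

In the coordinate of $F_m$, the points $X_0$ and $X_{2^m}$ tend to $0$ and $g(0)=1$. By (22), the slope of $\Lambda_0\cdots\Lambda_{m-1}$ is asymptotic to a nonzero multiple of $\lambda^m$. This completes the proof. ∎

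## V. The CBTT in the L$\alpha$FM

Let $K=K_\infty$. Given a trajectory and a time $N$, let $y^0_s$ be $x_{N+s}$ in the coordinate $y$, and put $y_s^{k+1}=\Lambda_k^{-1}y^k_{2s}$ for $s\ge0$. The trajectory has *depth $m$ from time $N$* if $y^k_s\in V$ for $k\le m$, and $y^k_s>0$ for odd $s$ and $k<m$. It then also has depth $m$ from time $N+2^m$.

For $\alpha$ near one and small $p_0$, every trajectory with $x_0\in J=(0.05,0.95)$ has depth $0$ from time $1$. An *$\varepsilon$-orbit* of $f$ is a sequence with $|y_{s+1}-f(y_s)|\le\varepsilon$.

### A. Memory as a drift of the parameter

Suppose that the trajectory has depth $m$ from time $N$. Let $L$ be a multiple of $2^{m+1}$, and let $n=N+L$. If $\alpha>1$, assume $N\ge L^2$. Assume also that $\delta^m(L^{-\alpha}+|\varphi_n|)\le r_1$, with $r_1$ small.

Extend $y^m$ to negative times by the constant $y^m_0$. Extend the lower sequences by $y^k=H_ky^{k+1}$, where $H_k$ is built from $F_k^{K_\infty,u}$. This gives an artificial past $\tilde x_t$, $t<N$, of period $2^m$. With this past, the trajectory obeys $F^{K_\infty}$ at time $N+t$ with the added force

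$$h_t=\varphi_{N+t}+\sum_{i<N}a_{N+t-i}(x_i-\tilde x_i).\tag{26}$$

The number $h_L$ depends continuously on $u$ and is at most $Cr_1\delta^{-m}$ in modulus. So we can choose $u$ with $u=h_L$.

Let $\rho^k_s=y^k_{s+1}-F_k^{K_\infty,u}(y^k_s,y^k_{s-1},\dots)$. We claim that at the last step, $s=2^{-m}L-1$,

$$|\rho^m_s|\le Cr_1\,0.96^m .\tag{27}$$

By construction, $\rho_s^k=0$ for negative odd $s$ and $k<m$. The sequences $y^k$ and $H_ky^{k+1}$ agree at even times. Subtracting their equations at an odd time $t$ shows that their difference $\Delta$ satisfies

$$|\Delta_t|\le C|\rho_t^k|+C\eta\sum_{j\ge1}j^{-\nu}|\Delta_{t-j}| .$$

Hence $|\Delta_t|\le C\sum_{j\ge0\text{ even}}(1+j)^{-\nu}|\rho^k_{t-j}|$. Comparison with (10) then gives, for large $k$,

$$|\rho_s^{k+1}|\le8.9\max(|\rho^k_{2s}|,|\rho^k_{2s+1}|)+C\eta\sum_{j\ge1\text{ odd}}j^{-\nu}|\rho^k_{2s-j}| .\tag{28}$$

For small $k$ the number $8.9$ is replaced by a constant.

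Put $\beta=0.95$ and $w(t)=(1/t-1/L)^\beta$. For $1\le t<L$, Eqs. (3) and (4) give

$$|h_t-h_L|\le C\big[t^{-\alpha}-L^{-\alpha}+t^{-1.9}+(L-t)L^{-2}\big]\le Cw(t).$$

The function $w$ decreases. For $0<i<2^{-k}L$,

$$\sum_{j=1}^{i-1}j^{-\nu}\,\frac{w(2^k(i-j))}{w(2^ki)}\le\sum_{j=1}^{i-1}j^{-\nu}(1+j)^\beta\Big(\frac i{i-j}\Big)^\beta\le C,$$

because $\nu-\beta>1$ and $\beta<1$. So (28) gives, by induction, $|\rho^k_s|\le C9^kw(2^ks)$ for $1\le s<2^{-k}L$. At the last step this is at most $C(9\cdot2^\beta)^mL^{-2\beta}$. Since $9\cdot2^\beta<17.39$ and $\delta^{2\beta/\alpha}>18.14$, (27) follows.

We draw two consequences. Take $L=L_m$, the least multiple of $2^{m+1}$ with $\delta^mL^{-\alpha}\le r_1/2$, and let $N$ advance. By (23) and (27):

**(a)** After a waiting time $L_m\le C(\delta^m/r_1)^{1/\alpha}$, the sequence $y^m$ is a $(Cr_1+\|F_m-f_m\|)$-orbit of $f_m$. For $\alpha>1$ this also requires $N\ge L_m^2$ and $\delta^m|\varphi_n|\le r_1/2$, which hold at all large times.

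By Sec. III C and compactness:

**(b)** For every $\zeta>0$ there are $\varepsilon(\zeta)>0$ and $s(\zeta)$, independent of $m$, with the following property. Suppose that $y^m$ is an $\varepsilon(\zeta)$-orbit and $|y_s^m-y_m^*|\ge\zeta$ at some $s\ge2$. Then $y^m$ enters the interior of $\Lambda_mV$ within $s(\zeta)$ further steps.

After such an entry the trajectory has depth $m+1$ forever, because $f_{m+1}$ maps $V$ into its interior. The sequence $y^m$ then alternates between two disjoint intervals, so the phase of $N$ modulo $2^{m+1}$ is unique.

### B. Plateaus

Suppose that the trajectory eventually reaches every depth. Any limit of its shifts is a solution of $F^{K_\infty}$. For each $m$ it has, up to a shift, the form $H_0\cdots H_{m-1}y$. By (25), the trajectory converges to the fractional Feigenbaum attractor and has mean value $\bar x$.

Now let $d<0$. Fix $\varepsilon$ and a small $\tau$, and consider the times $\tau n_*\le n\le n_*$ as $n_*\to\infty$. Choose $\zeta\ll\varepsilon$. Choose $r_1$ small and $k_0$ large, so that $2^{k_0}\ge1/\varepsilon$ and the error in (a) is below $\varepsilon(\zeta)$ at all depths $k\ge k_0$. Let $m$ be the largest integer with $\delta^m(\tau n_*)^{-\gamma}\le cr_1$, where $c$ is a small constant.

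*Depths below $m$.* At time $\tau n_*$ the trajectory already has depth $k_0$. At each depth $k\in[k_0,m)$ we wait for the time $L_k$. By (b), $y^k$ then stays $\zeta$-close to $y_k^*$ until at most $s(\zeta)$ steps before depth $k+1$ begins.

In the coordinate of $y^k$, the distance $|x_{t+2^{k-1}}-x_t|$ at the sampling times is bounded below, by the disjointness in Sec. III C. So (5) holds with $T=2^k$ during this stay, except for $O(2^k)$ times near its ends. The time lost at all these depths is at most

$$\sum_{k<m}L_k+O(2^m)\le C\tau n_*+o(n_*).$$

*Depth $m$.* If depth $m$ is reached before $n_*$, we wait for a further time $\tau n_*$. We then apply Sec. V A with $L\approx\tau n_*$ if $\alpha<1$, and with $L\approx\frac12(\tau n_*)^{1/2}$ if $\alpha>1$. In both cases

$$u=d\,n^{-\gamma}+o(n^{-\gamma}).\tag{29}$$

For $\alpha>1$ this follows from (4), since the sum in (26) is $O(L^{-\alpha})=o(n^{-\gamma})$.

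For $\alpha<1$, write $x_i-\tilde x_i=(x_i-\bar x)-(\tilde x_i-\bar x)$. The terms $x_i-\bar x$ with $i\le0$ give $(x_0-\bar x)\sum_{j\ge n}a_j\sim dn^{-\alpha}$. The others give $o(n^{-\alpha})$, by (3) and summation by parts. Indeed, $x_i$ has mean $\bar x$. The artificial past has period $2^m=o(L)$, and its mean tends to $\bar x$ by (25) and the continuity of each $H_k$ in $u$.

Combining (24), (27), and (29), we find

$$y^m_{s+1}=g_{\mu(n)}(y^m_s)+o(1),\qquad \mu(n)=\ell_u\,d\,\delta^mn^{-\gamma}.\tag{30}$$

The parameter $\mu(n)$ changes by $o(1)$ per step. It stays in a compact interval of small negative numbers that does not depend on $n_*$. We discard neighborhoods of the finitely many $\mu_j$ in this interval, losing at most $\tau n_*$ times.

For the remaining $\mu$, every orbit of $g_\mu$ converges to one of finitely many cycles, which depend continuously on $\mu$. All invariant measures are therefore carried by these cycles. Fix any neighborhood of the cycles. By compactness there is a length such that every orbit segment of that length spends a fraction at least $1-\tau$ of its time in this neighborhood, uniformly in $\mu$.

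On segments of fixed length, (30) follows true orbits with error $o(1)$. Distinct points of a cycle are uniformly separated. So (5) holds, with $T=2^{m+j}$ near a $2^j$-cycle, at all but $C\tau n_*$ of the remaining times.

The longest cycle of $g_\mu$ has a period $2^j$ with $\mu_j<\mu$. By (30), this gives $\delta^{m+j}\le Cn^\gamma$, which is the upper bound in (6). The periods $2^k\le 2^m$ satisfy it as well. Since $\tau$ is arbitrary, the plateaus have density one.

### C. Exceptional initial conditions

It remains to show that all but countably many $x_0\in J$ reach every depth. Let $J_k$ be the set of $x_0$ that eventually have depth $k$, and let $D_k=J_k\setminus J_{k+1}$.

Let $W_k$ be the interval of a small fixed radius around $y_k^*$, on which $f_k$ expands. Choose intervals $Y_k^\pm\subset W_k$, one on each side of $y_k^*$, that bounded iterates of $f_k$ map onto $[\lambda_k,-\lambda_k]$. Fix $\varepsilon_0$ small relative to these choices. For $\alpha$ near one, (a) provides $\varepsilon_0$-orbits at every depth.

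By (a), (b), and induction on $k$, each point of $J_k$ has a neighborhood in which all trajectories have depth $k$ from a common time, and $y^k$ is an $\varepsilon_0$-orbit. In this neighborhood, $x_0\in D_k$ exactly when $y_s^k\in W_k$ for all $s\ge2$. Thus $J_k$ is open and $D_k$ is closed in $J_k$.

*Step 1. Let $I$ be a compact interval of initial points on which $y^k$ is an $\varepsilon_0$-orbit from a common time. If $y_s^k(I)$ contains $Y_k^+$ or $Y_k^-$ for some $s$, then some point of $I$ reaches every depth.*

A bounded number of steps later, $y^k(I)$ contains $\Lambda_kW_{k+1}$. Take a subinterval $I'$ that is mapped onto this set. On $I'$, the sequence $y^{k+1}$ is a $C\varepsilon_0$-orbit of $f_{k+1}$. Expansion and the intermediate value theorem give $y_s^{k+1}(I')\supset W_{k+1}$ for all $s$. After the waiting time (a), the hypothesis holds for $I'$ and $k+1$. The resulting nested intervals have a common point.

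In particular $J$ contains such a point, because its image at time $1$ covers $W_0$.

*Step 2. Every point $x_0^*\in D_k$ is isolated in $D_k$ or interior to it.*

By expansion, $F_k$ has only one solution with values in $W_k$, the constant one. By compactness, the trajectories from $D_k$ near $x_0^*$ therefore converge uniformly to the suitably shifted cycle $P=P^k$.

Let $(\mathcal M\chi)_t=\chi_{t+1}-\sum_{j\ge0}\partial_jF^K(P^{(t)})\chi_{t-j}$. By (9) and (10), a nonzero bounded solution of $\mathcal M\chi=0$ would give one for the linearization of $F_k$ at its constant solution. There is none, since $|\partial_0F_k|>1+\sum_{j\ge1}|\partial_jF_k|$ there.

In blocks of length $2^k$, $\mathcal M$ is a convolution with a summable matrix kernel. We have just shown that its symbol is invertible on the unit circle. By Wiener's lemma, $\mathcal M$ is invertible on two-sided sequences that tend to zero.

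For large $N$, put $\chi_t=x_t-P_t$ for $t\ge N$ and $\chi_t=0$ for $t<N$. Then Eq. (2) becomes

$$\mathcal M\chi+(K/c_0)\chi^2=\Phi(x_0).\tag{31}$$

Here $\Phi_t=0$ for $t<N-1$, $\Phi_{N-1}=x_N-P_N$, and $\Phi_t=\varphi_t+\sum_{i<N}a_{t-i}(x_i-P_i)$ for $t\ge N$.

The sequence $\Phi$ is polynomial in $x_0$, and it is small near $x_0^*$ when $N$ is large. So (31) has a unique small two-sided solution $\chi(x_0)$, which is analytic in $x_0$. Near $x_0^*$, we have $x_0\in D_k$ exactly when $\chi_t(x_0)=0$ for all $t<N$. The common zeros of analytic functions of one variable are isolated or fill a neighborhood. This proves Step 2.

*Step 3. The set $D_k$ is countable.*

By Step 2, in each component $I$ of $J_k$ the set $D_k$ is discrete or equals $I$. Suppose that it equals $I$. By Step 1, $I\ne J$. So $I$ has an endpoint $x_0^*\in D_j$ for some $j<k$.

The sequence $y^j$ of $x_0^*$ stays in $W_j$, and hence within $C\varepsilon_0$ of $y_j^*$. For a nearby point $x_0'\in I\subset J_{j+1}$ it leaves $W_j$. So at some time the image of the interval between $x_0^*$ and $x_0'$ contains $Y_j^+$ or $Y_j^-$. By Step 1, some point of $I$ reaches every depth, which contradicts $I\subset D_k$.

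Hence $\bigcup_kD_k$ is countable. Together with Sec. V B, this proves Theorem 2. ∎

## VI. Conclusion

For orders near one, power law memory preserves the infinite cascade of the Logistic Map and both Feigenbaum constants. By (24) and (30), a CBTT evolves as if its parameter were

$$K_{\rm eff}(n)=K_\infty+(\ell_u/\ell_K)\,d\,n^{-\gamma}.$$

This function passes through $K_m$ at times $n_m$ with $n_{m+1}/n_m\to\delta^{1/\gamma}$. Condition (5) is open, so any finite number of plateaus persists under small changes of $K$, $x_0$, and $p_0$.

The sign of $d$ agrees with the simulations of [2], although they used orders outside our range. There, direct CBTT appeared for $\alpha<1$, where the bifurcation diagrams were drawn with $x_0=0.1$. The inverse CBTT shown for $\alpha=1.2$ had $p_0>0$. Theorem 2 shows that direct CBTT also exist for $\alpha>1$, when $p_0<0$.

The proof gives no numerical value of $\alpha_*$, and the conjecture of [5] remains open for orders far from one. Doublings under a slow sweep can be delayed [14]. We have not bounded these delays or shown that no period is skipped. The inverse CBTT and the Standard family are not treated here.

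## Appendix

For the difference kernel, $\hat U=(1-z)^{-\alpha}$. For $j\ge2$ the coefficients of $(1-z)^\alpha$ are

$$\frac{\Gamma(j-\alpha)}{\Gamma(-\alpha)\,j!}=\frac{j^{-\omega}}{\Gamma(-\alpha)}\big(1+O(1/j)\big).$$

Since $1/\Gamma(-\alpha)=O(|\alpha-1|)$, this gives (3).

For the power kernel, $\hat U=\mathrm{Li}_{1-\alpha}(z)/[z\Gamma(\alpha)]$, which is analytic off $[1,\infty)$. Near $z=1$ we use the classical expansion

$$\mathrm{Li}_{1-\alpha}(z)=\Gamma(\alpha)(-\ln z)^{-\alpha}+\sum_{k\ge0}\zeta(1-\alpha-k)\frac{(\ln z)^k}{k!}.$$

It shows that $Q=(1-z)^\alpha\hat U=1+O(|1-z|^{0.99})$, uniformly in $\alpha$. At $\alpha=1$ we have $Q\equiv1$. So $Q\to1$ uniformly on the disc $|z|\le2$ slit along $[1,2]$, and $Q$ has no zeros there for $\alpha$ near one. Therefore

$$1/\hat U=(1-z)^\alpha+O(|1-z|^{1.98}).$$

A function that is analytic and $O(|1-z|^s)$ in this domain has coefficients $O(j^{-s-1})$, with a uniform constant [16]. The coefficients of the remainder are thus $O(j^{-2.98})$, and each of them tends to zero as $\alpha\to1$. Since $q<2.98$, (3) follows.

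For $\alpha>1$, both $1/\hat U$ and its derivative vanish at $z=1$. So $\sum c_j=\sum jc_j=0$ and $\varphi_n\to0$. Moreover,

$$\varphi_{n+1}-\varphi_n=-\frac{p_0}{c_0}\sum_{j>n+1}c_j=\frac{p_0}{c_0}\Big[\frac{n^{-\alpha}}{\Gamma(1-\alpha)}+O(n^{-1.9})\Big].$$

Summation from $n$ to infinity gives (4).
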